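\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\dx}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Entropy selection by stable noise: the nonlinear process and its particle system for fractional conservation laws of order $\alpha\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the probabilistic interpretation of one-dimensional scalar conservation laws with a fractional Laplacian of order $\alpha\le1$ and initial data of bounded variation. We first prove that the particle system exists in continuous time, a question left open by Jourdain and Roux. We then show that the small jumps of the driving stable process force every solution of the nonlinear stochastic differential equation to obey Lax's shock inequalities. If the flux has at most one inflection point, every solution therefore represents the entropy solution, although weak solutions of the conservation law need not be unique. For convex or concave $C^2$ fluxes, and for all smooth fluxes when $\alpha=1$, the nonlinear equation has a unique solution in law, which is strong when the initial condition is continuous. Chaos then propagates on path space, with no killing of particles and no relation between the time step and the number of particles. For $\alpha<1$, strictly convex fluxes and one-sided Lipschitz data, we prove a central limit theorem that remains valid after shocks have formed. An example shows that some condition on the flux is needed.
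\end{abstract}

\section*{Introduction}

Fix $T,\sigma>0$, $0<\alpha\le1$ and a flux $A$ of class $C^1$. Our aim is to construct the stochastic process, and the particle system in continuous time, that lie behind the fractional conservation law
\begin{equation}\label{eq:law}
\partial_tv+\partial_xA(v)=\cL v\quad\text{on }[0,T]\times\R,\qquad \cL=-\sigma^\alpha(-\Delta)^{\alpha/2}.
\end{equation}
The initial condition is nonconstant and has bounded variation. After an affine change of unknown, it reads $v_0(x)=u_0((-\infty,x])$, where $|u_0|$ is a probability measure and $u_0=\gamma|u_0|$ with $\gamma=\pm1$. The associated equation, nonlinear in the sense of McKean, is
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^tb[v_s](X_s)\,\dx s+L_t,\qquad v_t(x)=\E\big(\gamma(X_0)\one_{X_t\le x}\big),\qquad X_0\sim|u_0|.
\end{equation}
Here $L$ is the stable process with generator $\cL$ and, for a right continuous function $v$ of bounded variation,
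\[
b[v](x)=\int_0^1A'\big(v(x-)+\vartheta\Delta v(x)\big)\,\dx\vartheta,\qquad\Delta v(x)=v(x)-v(x-).
\]
Thus $b[v]$ equals $A'(v)$ where $v$ is continuous, and the Rankine--Hugoniot speed at a jump. This is the choice for which Vol'pert's chain rule \cite{Vo} holds:
\begin{equation}\label{eq:chain}
\dx(A\circ v)=b[v]\,\dx v.
\end{equation}

For $\alpha=2$, this equation and its particle approximation are studied in \cite{BT,Jo}, with rates in \cite{BJ} and fluctuations in \cite{KS}. The range $1<\alpha<2$ is treated in \cite{JMW}. For $\alpha\le1$, Jourdain and Roux \cite{JR} approximate the entropy solution of \eqref{eq:law} by a scheme in discrete time. It kills nearby particles of opposite signs, and its parameters are tied to the number of particles. Their result concerns $v$ only. They point out that even the existence of the particle system in continuous time is unknown.

The difficulty is that for $\alpha<1$ the drift dominates the noise at small scales. Shocks appear \cite{ADV}, and weak solutions of \eqref{eq:law} are not unique, even for Burgers' flux \cite{AA}. Stochastic differential equations with a given drift can lose uniqueness once its H\"older exponent is below $1-\alpha$ \cite{TTW}. Accordingly, the results on regularization by noise that we know for nonlinear equations with $\alpha\le1$ assume H\"older coefficients \cite{FKM,HRW,Ha}. In \eqref{eq:sde} the interaction kernel is a step function. The rank-based systems with jumps of \cite{Sh} have such a kernel, but they also have a Brownian component.

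Our main result is that \eqref{eq:sde} is nevertheless well posed for every $\alpha\le1$ and every convex or concave $C^2$ flux, \emph{without any entropy condition}. The reason is as follows. A shock of $v$ is an atom of the law of $X$, so the process spends a positive time on it. During that time it makes infinitely many small jumps. If the drift pointed away from the shock on one side, a fixed proportion of these jumps would start excursions of a fixed length, and there is no room for infinitely many of them. Hence the drift points inwards on both sides, which is Lax's condition.

We also construct the particle system for every $C^1$ flux, and we obtain propagation of chaos on path space and a central limit theorem in the presence of shocks. Two questions remain open. We do not prove uniqueness for the system with finitely many particles. When $\alpha<1$ and $A$ has an inflection point, we do not prove uniqueness of the law of $X$, even in the cases where we identify $v$.

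Section~1 introduces the particle systems and Section~2 the notions of solution. Section~3 states the results and proves all of them except the central limit theorem, whose proof is in Section~4. Section~5 contains the example of non-uniqueness.

We write $K$ for a positive constant that may vary between occurrences and does not depend on the approximation parameters. Only the values of $A$ on $[-1,1]$ matter. All assumptions refer to this interval, outside which we extend $A$ affinely. We set $a=\sup|A'|$ and call $\omega$ the modulus of continuity of $A'$. The L\'evy measure of $L$ is $\nu(\dx z)=c_0|z|^{-1-\alpha}\dx z$. Finally, $\theta_\eps$ is a standard mollifier and $|E|$ is the Lebesgue measure of a set $E$.

\section{The particle systems}

Let $X_0^1,\dots,X_0^N$ be independent with law $|u_0|$. Set $\gamma_i=\gamma(X_0^i)$ and
\[
v^N_t(x)=\frac1N\sum_{i=1}^N\gamma_i\one_{X^i_t\le x}.
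\]
The particle system in continuous time is
\begin{equation}\label{eq:part}
X^i_t=X^i_0+\int_0^tb[v^N_s](X^i_s)\,\dx s+L^i_t,\qquad1\le i\le N.
\end{equation}
A solution is an adapted process on a filtered space, on which $(L^1,\dots,L^N)$ is a L\'evy process for the filtration, with independent components distributed as $L$.

For $h>0$, let $\tau(s)=h\lfloor s/h\rfloor$. The Euler scheme is
\begin{equation}\label{eq:euler}
X^i_t=X^i_0+\int_0^tb[v^N_{\tau(s)}](X^i_{\tau(s)})\,\dx s+L^i_t.
\end{equation}
We also consider its variant with drift $A'(v^N_{\tau(s)}(X^i_{\tau(s)}))$, which is the scheme of \cite{JR} with the killing removed. At the times $h,2h,\dots$ the positions are almost surely distinct. After the first step, the two expressions for the drift therefore differ by at most $\omega(1/N)$. In all cases we write $X^i=X^i_0+B^i+L^i$.

\section{Notions of solution}

\paragraph{Entropy solutions.} Split $\cL=\cL^{\le r}+\cL^{>r}$ according to the size of the jumps. A bounded function $v$ is an entropy solution of \eqref{eq:law} if
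\begin{equation}\label{eq:entropy}
\int_\R\eta(v_0)g_0+\int_0^T\!\!\int_\R\Big(\eta(v)\partial_tg+\psi(v)\partial_xg+g\,\eta'(v)\cL^{>r}v+\eta(v)\cL^{\le r}g\Big)\ge0
\end{equation}
for all $r>0$, all smooth convex $\eta$ with $\psi'=\eta'A'$, and all nonnegative $g\in C_c^\infty([0,T)\times\R)$. There is exactly one entropy solution \cite{Al}.

We use the usual viscous approximation (see \cite{DGV,AIK}). With $A_n=A*\theta_{1/n}$, the problem
\begin{equation}\label{eq:visc}
\partial_tv^n+\partial_xA_n(v^n)=\cL v^n+\tfrac1n\partial_x^2v^n,\qquad v^n_0=v_0*\theta_{1/n},
\end{equation}
has a smooth solution with bounded derivatives. It satisfies $|v^n|\le1$, $v^n_t(-\infty)=0$ and $\partial_xv^n\in C([0,T];L^1)$. Any almost everywhere limit of a subsequence satisfies \eqref{eq:entropy}.

Consider a jump from $v_-$ to $v_+$. Let $C$ be the affine function that agrees with $A$ at $v_\pm$, and let $s$ be its slope. The jump satisfies \emph{Lax's condition} if $A'(v_+)\le s\le A'(v_-)$. It satisfies the \emph{chord condition} if $(v_+-v_-)(A-C)\ge0$ between $v_-$ and $v_+$.

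We say that $A$ has \emph{at most one inflection point} if $A'$ is monotone on $[-1,m]$ and on $[m,1]$ for some $m$. Lax's condition then implies the chord condition. Indeed, suppose that $v_-<v_+$ and that $A<C$ somewhere in between. There are then $v_-<p<q<v_+$ with $A'(p)<s<A'(q)$. Lax's condition gives $A'(v_-)>A'(p)$ and $A'(q)>A'(v_+)$, so $A'$ goes down, up and down again, which is excluded. Downward jumps are treated in the same way.

\paragraph{Solutions and relaxed laws.} A solution of \eqref{eq:sde} is an adapted process on a filtered space, on which $L$ is a L\'evy process for the filtration. To take limits we need a weaker notion. Let
\[
\cW=\R\times\{\pm1\}\times\mathcal B\times\mathcal D,
\]
where $\mathcal B$ is the compact set of $a$-Lipschitz functions on $[0,T]$ that vanish at $0$, and $\mathcal D$ is the Skorokhod space of paths starting at $0$. Call the coordinates $(X_0,\Gamma,B,L)$ and put $X=X_0+B+L$. Given a probability $Q$ on $\cW$, let $\rho_t$ be the law of $X_t$ and let $v_t(x)=\E^Q(\Gamma\one_{X_t\le x})$. Note that $|\dx v_t|\le\rho_t$.

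\begin{defi}
The law $Q$ is \emph{relaxed} if, for almost every $t$,
\begin{align}
&|\dot B_t-A'(v_t(X_t))|\le\omega\big(2\rho_t(\{X_t\})\big)\quad Q\text{-almost surely},\label{eq:R1}\\
&\E^Q\big(\Gamma\dot B_t\one_{X_t\in\,\cdot\,}\big)=\dx(A\circ v_t).\label{eq:R2}
\end{align}
It is \emph{non-anticipating} if $L$ is a L\'evy process with generator $\cL$ for the filtration generated by $(X_0,\Gamma,B,L)$.
\end{defi}

By \eqref{eq:chain}, the law of a solution of \eqref{eq:sde}, with $\Gamma=\gamma(X_0)$, has both properties.

\paragraph{Flows.} Let $f$ be bounded and measurable on $[\delta,T]\times\R$, right continuous in $x$, and such that
\begin{equation}\label{eq:osl}
f_t(x)-f_t(y)\le\lambda(x-y)\qquad\text{for }x\ge y,
\end{equation}
with $\lambda\ge0$. Apply Filippov's theory \cite{Fi} to $Z-L$. For every path $L$, every $s\ge\delta$ and every $x$, it gives a unique solution $Z_t=\Xi_{s,t}(x)$ of
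\begin{equation}\label{eq:flow}
Z_t=x+\int_s^t\beta_r\,\dx r+L_t-L_s,\qquad f_r(Z_r)\le\beta_r\le f_r(Z_r-)\ \text{ for almost every }r.
\end{equation}
This solution is the uniform limit of the solutions with drift $f_t*\theta_\eps$. The map $\Xi_{s,t}$ and its approximations are nondecreasing and $e^{\lambda T}$-Lipschitz. They are measurable functions of the increments of $L$ on $[s,t]$.

\section{Statement of the results}

We use two assumptions, the second of which implies the first.
\begin{itemize}
\item[(S)] Either $\alpha=1$, or $A$ has at most one inflection point.
\item[(U)] Either $\alpha=1$ and $A\in C^\infty$, or $A\in C^2$ is convex or concave.
\end{itemize}

\begin{theo}\label{th:part}
Fix $N$. As $h\to0$, the laws of $(X_0^i,\gamma_i,B^i,L^i)_{i\le N}$ given by \eqref{eq:euler} are tight, and every limit point is a solution of \eqref{eq:part}.
\end{theo}

\begin{theo}\label{th:sel}
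Equation \eqref{eq:sde} has a solution for which $v$ is the entropy solution of \eqref{eq:law}. For every solution of \eqref{eq:sde} and almost every $t$, all jumps of $v_t$ satisfy Lax's condition. Under {\rm(S)}, $v$ is the entropy solution for every solution of \eqref{eq:sde}.
\end{theo}

\begin{theo}\label{th:uniq}
Under {\rm(U)}, all solutions of \eqref{eq:sde} have the same law $P$ on $\cW$. Assume in addition that
\begin{equation}\label{eq:strong}
v_0\text{ is continuous,}\qquad\text{or}\qquad A\text{ is convex and }u_0\le M\dx x\text{ for some }M\ge0.
\end{equation}
Then pathwise uniqueness holds, and the solution is adapted to the completed filtration of $(X_0,L)$.
\end{theo}

\begin{theo}\label{th:chaos}
For each $N$, take any solution of \eqref{eq:part}, or either version of the Euler scheme with any step $h_N\to0$. Let $\mu^N=\frac1N\sum_i\delta_{(X_0^i,\gamma_i,B^i,L^i)}$.
\begin{enumerate}
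\item Under {\rm(S)}, $\E\int|v^N_t-v_t|\frac{\dx x}{1+x^2}\to0$ for every $t$, where $v$ is the entropy solution.
\item Under {\rm(U)}, $\mu^N\to P$ in probability.
\item Under {\rm(U)} and \eqref{eq:strong}, $\frac1N\sum_i\E\sup_{t\le T}|X^i_t-\bar X^i_t|\to0$, where $\bar X^i$ is the solution of \eqref{eq:sde} driven by $(X_0^i,L^i)$.
\end{enumerate}
\end{theo}

In the next statement $\Xi$ is the flow of $f=A'(v)$, which exists by Lemma~\ref{lem:osl} below. The initial condition may have downward jumps, and $T$ is arbitrary.

\begin{theo}\label{th:clt}
Let $\alpha<1$, let $A\in C^2$ be strictly convex, and let $u_0\le M\dx x$. For each $N$, take a solution of \eqref{eq:part} given by Theorem~\ref{th:part}. For $\varphi\in C_c^\infty(\R)$, set
\[
\phi_t(x)=\E\varphi(\Xi_{t,T}(x)),\qquad\Phi_t(x)=\int_x^\infty\phi_t(y)\,\dx y.
\]
Then $\sqrt N\int\varphi\,(v^N_T-v_T)\,\dx x$ converges in law to a centered Gaussian variable with variance
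\[
\operatorname{Var}\big(\gamma(X_0)\Phi_0(X_0)\big)+\E\int_0^T\!\!\int_\R\big(\Phi_t(X_t+z)-\Phi_t(X_t)\big)^2\,\nu(\dx z)\,\dx t,
\]
where $X$ is the solution of \eqref{eq:sde}.
\end{theo}

The core of the argument is the following proposition, proved in Section~\ref{sec:prop}.

\begin{prop}\label{prop:lax}
Let $Q$ be relaxed and non-anticipating. For almost every $t$, we have $\dot B_t=b[v_t](X_t)$ almost surely, and every atom $x$ of $\rho_t$ satisfies
\[
A'(v_t(x))\le b[v_t](x)\le A'(v_t(x-)).
\]
If $\alpha=1$, then $\rho_t$ has no atom for almost every $t$.
\end{prop}

We also need four lemmas, proved in Section~\ref{sec:lem}. The first makes no assumption on the law of $L$. It can therefore be applied to each realization of an empirical measure, in the spirit of \cite{Ta}.

\begin{lem}\label{lem:closed}
Let $Q^n\to Q$ weakly on $\cW$, and let $v^n$ be associated with $Q^n$. Let $\tau_n:[0,T]\to[0,T]$ be measurable maps that converge to the identity. Assume that
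\begin{equation}\label{eq:cons}
\int_0^T\E^{Q^n}\big|\dot B_t-b[v^n_{\tau_n(t)}](X_{\tau_n(t)})\big|\,\dx t\to0.
\end{equation}
Then $Q$ is relaxed. Moreover, if $L$ is $Q$-almost surely continuous at $t$, then $v^n_{\tau_n(t)}\to v_t$ outside the atoms of $\rho_t$.
\end{lem}

\begin{lem}\label{lem:level}
Let $Z=Z_0+D+\Lambda$, where $\Lambda$ is a nonzero symmetric $\alpha$-stable process and $D$ has $2a$-Lipschitz paths. If $\alpha<1$, then almost surely $\dot D=0$ almost everywhere on $\{Z=0\}$. If $\alpha=1$, then almost surely $|\{Z=0\}|=0$.
\end{lem}

\begin{lem}\label{lem:entropy}
Consider a solution of \eqref{eq:sde}. If, for almost every $t$, all jumps of $v_t$ satisfy the chord condition, then $v$ is the entropy solution.
\end{lem}

\begin{lem}\label{lem:osl}
Assume {\rm(U)} and let $v$ be the entropy solution. Then $f=A'(v)$ satisfies \eqref{eq:osl} on $[\delta,T]$ for every $\delta>0$, with $\lambda$ depending on $\delta$. If $A$ is convex and $u_0\le M\dx x$, then $\dx v_t\le M\dx x$ for all $t$, and one may take $\delta=0$.
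\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:part}]
Tightness holds because $\mathcal B$ is compact and the law of the other coordinates is fixed. The independence of the increments of $(L^i)_i$ from the past passes to any limit point. By Skorokhod's representation theorem, we may assume that the convergence is almost sure. Lemma~\ref{lem:closed} then shows that the empirical measure of the limit is almost surely relaxed.

Call \emph{cluster} the set $I$ of all the labels of the particles at a given point $x$. For almost every $t$ and every cluster, \eqref{eq:R2} reads
\begin{equation}\label{eq:mom}
\frac1N\sum_{i\in I}\gamma_i\dot B^i_t=A(v^N_t(x))-A(v^N_t(x-)).
\end{equation}
Apply Lemma~\ref{lem:level} to $X^i-X^j$. For almost every $t$, the particles of a cluster have the same velocity $\dot B^i_t$. If $\sum_I\gamma_i\ne0$, this velocity is $b[v^N_t](x)$ by \eqref{eq:mom}.

It remains to show that a nonempty set $I$ with $\sum_I\gamma_i=0$ is a cluster for almost no $t$. We condition on the signs and put $S=\sum_I\gamma_iX^i$ and $\Lambda=\sum_I\gamma_iL^i$. Suppose that $I$ is a cluster at a time $t>0$ at which all the paths are continuous. Then $S_t=0$. At nearby times, $I$ is a union of consecutive clusters, and $v^N$ takes the same value on both sides of this group. Summing \eqref{eq:mom} gives $\sum_I\gamma_i\dot B^i=0$ almost everywhere near $t$. Hence $S_q+\Lambda_t-\Lambda_q=0$ for some rational $q<t$. For fixed $t$ this event has probability zero, because $\Lambda_t-\Lambda_q$ has a density and is independent of $S_q$. Fubini's theorem ends the proof.
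\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sel}]
Let $v^n$ solve \eqref{eq:visc}. Let $W$ be a Brownian motion and let $\xi$ have density $\theta_1$, with $X_0,L,W,\xi$ independent. Solve
\[
X^n_t=X_0+\xi/n+\int_0^tA_n'(v^n_s(X^n_s))\,\dx s+L_t+\sqrt{2/n}\,W_t.
\]
The measure $\E(\gamma(X_0)\one_{X^n_t\in\,\cdot\,})$ and the function $\partial_xv^n_t$ solve the same linear Fokker--Planck equation with smooth coefficients, from the same initial condition. They therefore coincide.

Let $Q^n$ be the law on $\cW$ of the initial point, the sign $\gamma(X_0)$, the drift term and the total noise. These laws are tight. They satisfy \eqref{eq:cons} with $\tau_n(t)=t$, since $v^n$ is continuous and $A_n'\to A'$ uniformly. Any limit point is relaxed and non-anticipating, and under it $X_0\sim|u_0|$ and $\Gamma=\gamma(X_0)$. By Proposition~\ref{prop:lax} it solves \eqref{eq:sde}. The corresponding $v$ is a limit of the $v^n$, so it is the entropy solution.

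Now take any solution. Every jump of $v_t$ is an atom of $\rho_t$, so Proposition~\ref{prop:lax} gives Lax's condition, and excludes jumps if $\alpha=1$. Under (S) the chord condition follows, and Lemma~\ref{lem:entropy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
By Theorem~\ref{th:sel}, all solutions have the same $v$, and they satisfy \eqref{eq:flow} with $f=A'(v)$. By Lemma~\ref{lem:osl},
\begin{equation}\label{eq:markov}
X_t=\Xi_{\delta,t}(X_\delta),\qquad0<\delta\le t\le T.
\end{equation}
The measures $\rho^\pm_\delta=\PP(\gamma(X_0)=\pm1,\,X_\delta\in\cdot\,)$ have difference $\dx v_\delta$, so $\rho^\pm_\delta\ge(\dx v_\delta)^\pm$. Thus the law of $X_\delta$ dominates the measure $|\dx v_\delta|$, which does not depend on the solution. For two solutions, the laws of $X_\delta$ are then at total variation distance at most $1-|\dx v_\delta|(\R)$. This tends to $0$ with $\delta$, by lower semicontinuity of the total variation. By \eqref{eq:markov}, the same bound holds for the laws of $(X_t)_{t\ge\delta_0}$ whenever $\delta\le\delta_0$. These laws are therefore equal for every $\delta_0>0$. By right continuity the law of $X$ is unique, and $X$ determines the other coordinates.

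In the second case of \eqref{eq:strong}, \eqref{eq:markov} holds with $\delta=0$, which proves the last assertion. Suppose now that $v_0$ is continuous, and put $Y_\delta=X_0+L_\delta$, so that $|X_\delta-Y_\delta|\le a\delta$. Let $\chi:\R\to[0,1]$ be continuous and strictly increasing. Then $\chi_\delta=\E\chi(\Xi_{\delta,t}(\cdot))$ is continuous and nondecreasing, with values in $[0,1]$. The flow $\Xi_{\delta,t}$ is monotone and independent of $(X_\delta,Y_\delta)$. Hence
\[
\E\big|\chi(X_t)-\chi(\Xi_{\delta,t}(Y_\delta))\big|=\E|\chi_\delta(X_\delta)-\chi_\delta(Y_\delta)|\le\int\PP(|X_\delta-x|\le a\delta)\,\dx\chi_\delta(x)\le\sup_x\rho_\delta([x-a\delta,x+a\delta]).
\]
The right-hand side tends to $0$, because $\rho_\delta$ converges weakly to the atomless measure $|u_0|$. So $X_t$ is the limit in probability of $\Xi_{\delta,t}(X_0+L_\delta)$, which depends only on $X_0$ and $(L_s)_{s\le t}$.
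\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
The measures $\E\mu^N$ are tight, hence so are the laws of $\mu^N$ \cite{Sz}. Let $Q$ be a limit in law along a subsequence. For $\mu^N$, the left-hand side of \eqref{eq:cons} is either zero or at most $2ah_N+T\omega(1/N)$. Skorokhod's theorem and Lemma~\ref{lem:closed} show that $Q$ is almost surely relaxed. By the law of large numbers, $(X_0,\Gamma,L)$ has under $Q$ the law of $(X_0^1,\gamma_1,L^1)$.

Fix $s<t$. Let $G$ be a bounded continuous function of $X_0$, $\Gamma$ and finitely many values of $(B,L)$ up to time $s$. Let $F$ be bounded and continuous with $\E F(L^1_{t-s})=0$. The $N$ terms of $\int G\,F(L_t-L_s)\,\dx\mu^N$ are orthogonal, so its second moment is at most $K/N$. The integrand is $Q$-almost surely continuous, and therefore $\E^Q(G\,F(L_t-L_s))=0$ almost surely. Using a countable family of $s,t,F,G$, we see that $Q$ is almost surely non-anticipating. By Proposition~\ref{prop:lax}, $Q$ is almost surely the law of a solution of \eqref{eq:sde}. The first two assertions now follow from Theorems~\ref{th:sel} and~\ref{th:uniq}.

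Under \eqref{eq:strong}, $B=\Psi(X_0,L)$ holds $P$-almost surely for a Borel map $\Psi$ with values in $\mathcal B$. We must show that $\E\int\|B-\Psi(X_0,L)\|_\infty\,\dx\mu^N\to0$. This follows from the second assertion by approximating $\Psi$ in $L^1$ by bounded continuous maps. The approximation error does not depend on $N$, since the law of $(X_0^i,L^i)$ is fixed.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lax}}\label{sec:prop}

Let $X'=X_0'+B'+L'$ be an independent copy of $X$, and apply Lemma~\ref{lem:level} to $X-X'$. If $\alpha=1$, we get $\int_0^T\sum_x\rho_t(\{x\})^2\,\dx t=0$, and \eqref{eq:R1} gives the result.

Let $\alpha<1$. For almost every $t$, we have $\dot B_t=\dot B'_t$ almost surely on $\{X_t=X'_t\}$. Given $X_t=X_t'=x$, where $x$ is an atom, these two variables are independent. So $\dot B_t$ equals a constant $s_t(x)$ on $\{X_t=x\}$. We claim that, for almost every $t$ and every atom $x$ of $\rho_t$,
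\begin{equation}\label{eq:lax}
A'(v_t(x))\le s_t(x)\le A'(v_t(x-)).
\end{equation}
The proposition follows from this claim. Indeed, $s_t(x)=b[v_t](x)$ by \eqref{eq:R2} if $\Delta v_t(x)\ne0$, and by \eqref{eq:lax} if $\Delta v_t(x)=0$. Outside the atoms, \eqref{eq:R1} applies.

We prove the first inequality in \eqref{eq:lax}. The second is obtained by exchanging left and right.

\smallskip
\emph{Step 1: a repulsive curve.} Suppose that the inequality fails on a set of times of positive measure. By Fubini's theorem we can fix a path $y$ of $X'$, with drift $\beta=\dot B'$, such that
\[
\{t:\ \rho_t(\{y_t\})>0,\ A'(v_t(y_t))>\beta_t\}
\]
has positive measure. From now on $y$ is deterministic. For suitable $c,r>0$, the set
\[
E=\Big\{t:\ \rho_t(\{y_t\})>0,\quad A'(v_t(y_t))\ge\beta_t+4c,\quad2\omega\big(2\rho_t((y_t,y_t+r])\big)\le c\Big\}
\]
still has positive measure. Put $D=X-y$. By \eqref{eq:R1} and $|\dx v_t|\le\rho_t$, almost surely,
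\begin{equation}\label{eq:out}
\dot B_t-\beta_t\ge3c\qquad\text{for almost every }t\in E\text{ such that }0<D_t\le r.
\end{equation}

Let $J_t=\sum_{s\le t}|\Delta y_s|$ and $V_t=\sum_{s\le t}|\Delta L_s|$, which are finite since $\alpha<1$. By Lebesgue's theorem, these pure jump functions have zero derivative almost everywhere. By stationarity of the increments, it follows that
\begin{equation}\label{eq:V}
V_s/s\to0\quad\text{almost surely as }s\downarrow0.
\end{equation}
Almost every point of $E$ is a density point. So there are $\delta>0$ and a Borel set $E'\subset E\cap(0,T-\delta)$ of positive measure, containing no jump time of $y$, such that
\begin{equation}\label{eq:dens}
(2a+3c)\,\big|[t,t+s]\setminus E\big|+J_{t+s}-J_t\le cs\qquad\text{for }t\in E',\ 0\le s\le\delta.
\end{equation}
Decreasing $\delta$, we may assume that $(2a+2c)\delta\le r/2$ and, by \eqref{eq:V}, that
\[
p:=Q(V_s\le cs\text{ for all }s\le\delta)>0.
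\]

\emph{Step 2: there are few escapes.} Call $t\in E'$ an \emph{escape time} if
\[
X_{t-}=y_t,\qquad0<\Delta L_t\le r/2,\qquad V_{t+s}-V_t\le cs\ \text{ for all }s\le\delta.
\]
At such a time $0<D_t\le r/2$, and $D_{t+s}\le r/2+(2a+2c)s\le r$ for $s\le\delta$. If $s\le\delta$ and $D>0$ on $[t,t+s)$, then \eqref{eq:out} and \eqref{eq:dens} give
\[
D_{t+s}\ge D_t+3cs-(2a+3c)\big|[t,t+s]\setminus E\big|-(J_{t+s}-J_t)-(V_{t+s}-V_t)\ge D_t+cs.
\]
By right continuity, $D\ge D_t>0$ on all of $[t,t+\delta]$. Hence $(t,t+\delta]$ contains no escape time, and there are at most $1+T/\delta$ escape times in all.

\smallskip
\emph{Step 3: there are many escapes.} Fix $0<\eps<r/2$. Since $Q$ is non-anticipating, we can apply the strong Markov property of $L$ at its successive jumps of size in $(\eps,r/2]$, and then the compensation formula. The expected number of escape times with $\Delta L_t>\eps$ is therefore
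\[
p\;\E^Q\sum_{t\in E'}\one_{X_{t-}=y_t}\one_{\eps<\Delta L_t\le r/2}=p\,\nu((\eps,r/2])\int_{E'}\rho_t(\{y_t\})\,\dx t.
\]
The integral is positive, and $\nu((\eps,r/2])\to\infty$ as $\eps\to0$. This contradicts Step~2. \qed

\subsection{Proofs of Lemmas \ref{lem:closed} to \ref{lem:osl}}\label{sec:lem}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Realize the convergence almost surely, with variables $(X_0^n,\Gamma^n,B^n,L^n)$. Put $\hat X^n_t=X^n_{\tau_n(t)}$ and $\hat v^n_t=v^n_{\tau_n(t)}$. Let $t$ be a time at which $L$ is almost surely continuous, which excludes only countably many times. Then $\hat X^n_t\to X_t$ almost surely, so $\hat v^n_t\to v_t$ outside the atoms of $\rho_t$.

Since $B^n\to B$ uniformly, \eqref{eq:cons} shows that $\beta^n_t=b[\hat v^n_t](\hat X^n_t)$ converges weakly to $\dot B$ in $L^2(\dx t\otimes\PP)$. By \eqref{eq:chain},
\[
\E\big(\Gamma^n\beta^n_t\,\chi(\hat X^n_t)\big)=-\int A(\hat v^n_t)\chi'\,\dx x,\qquad\chi\in C^1_c(\R).
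\]
Integrating against a bounded function of $t$ and passing to the limit gives \eqref{eq:R2}.

Next, let $p<X_t<q$, where $p$ and $q$ are not atoms of $\rho_t$. For large $n$, both one-sided limits of $\hat v^n_t$ at $\hat X^n_t$ differ from $\hat v^n_t(p)$ by at most the mass that the law of $\hat X^n_t$ gives to $(p,q]$. Likewise $|v_t(X_t)-v_t(p)|\le\rho_t((p,q])$. Letting $n\to\infty$ and then $p,q\to X_t$, we obtain
\[
\limsup_n|\beta^n_t-A'(v_t(X_t))|\le\omega\big(2\rho_t(\{X_t\})\big).
\]
By Fatou's lemma this bound passes to the weak limit, which gives \eqref{eq:R1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
If $\alpha<1$, then $\Lambda$ is a pure jump function of finite variation, so $\dot Z=\dot D$ almost everywhere. The derivative of a function vanishes at every non-isolated point of a level set at which it exists.

Let $\alpha=1$, and let $G_t$ be the event that $\{s>0:|\Lambda_{t+s}-\Lambda_t|\le2as\}$ has right density one at $0$. By Blumenthal's law, $\PP(G_t)\in\{0,1\}$. By scaling, $\PP(|\Lambda_s|\le2as)$ is a constant smaller than $1$, so $\PP(G_t)=0$. But $G_t$ occurs whenever $t$ belongs to $\{Z=0\}$ and is a density point of this set. Fubini's theorem gives the result.
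\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
This is the classical criterion for solutions of bounded variation \cite{Vo}. We give a proof that needs no regularity in time. Let $v^\eps=v*\theta_\eps$ and $R^\eps=A(v)*\theta_\eps-A(v^\eps)$, with convolutions in $x$. It\^o's formula and \eqref{eq:chain} give
\[
\partial_tv^\eps+\partial_xA(v^\eps)=\cL v^\eps-\partial_xR^\eps.
\]
Multiply by $g\eta'(v^\eps)$ and use the convexity inequality $\eta'(v^\eps)\cL^{\le r}v^\eps\le\cL^{\le r}\eta(v^\eps)$. The left-hand side of \eqref{eq:entropy}, evaluated at $v^\eps$, is then at least
\[
-\int_0^T\!\!\int R^\eps\eta'(v^\eps)\partial_xg-\int_0^T I_\eps(t)\,\dx t,\qquad I_\eps(t)=\int g\,R^\eps\eta''(v^\eps)\,\partial_xv^\eps\,\dx x.
\]
The first term tends to $0$, and $|I_\eps(t)|\le K$. It is enough to show that $I_\eps(t)$ has a nonpositive limit for almost every $t$.

Fix $t$ and $\kappa>0$. There are finitely many jumps of $v_t$ larger than $\kappa$. Outside their $\eps$-neighborhoods, $|R^\eps|\le K\kappa$ for small $\eps$, so this region contributes at most $K\kappa$. Consider one of these jumps, at $x$, with chord $C$. Put $k(z)=v_t(x-)+\Delta v_t(x)\int_{-\infty}^z\theta_1$. At the point $x+\eps z$ we have
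\[
v^\eps\to k(z),\qquad\eps\partial_xv^\eps\to k'(z),\qquad R^\eps\to(C-A)(k(z)).
\]
Letting $\eps\to0$ and then $\kappa\to0$, we find
\[
I_\eps(t)\to\sum_xg_t(x)\int_{v_t(x-)}^{v_t(x)}\eta''(k)\,(C-A)(k)\,\dx k.
\]
Each term is nonpositive by the chord condition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osl}]
If $\alpha=1$ and $A$ is smooth, the entropy solution satisfies $\|\partial_xv_t\|_\infty\le K/t$ by \cite[Proposition~2.4]{AB}. This is enough.

The change $(v,A)\mapsto(-v,-A(-\,\cdot))$ preserves $f$, so it remains to treat convex $A$. For Burgers' flux the result is Ole\u\i nik's inequality \cite{AA}. To allow $A''$ to vanish, we use the nonlinear maximum principle of \cite{CV}. Let $u=\partial_xv^n$, with $v^n$ from \eqref{eq:visc}, and let $m(t)=\sup_xu_t(x)$. If $m>0$, the supremum is attained at some $x$. Since $A_n''\ge0$, we have at this point, for every $R>0$,
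\[
\partial_tu\le\cL u\le\int_{|z|>R}\big(u(x+z)-m\big)\,\nu(\dx z)\le4c_0R^{-1-\alpha}-\frac{2c_0}\alpha\,mR^{-\alpha}.
\]
The last step uses an integration by parts and $|v^n|\le1$. With $R=4\alpha/m$ we get $m'\le-m^{1+\alpha}/K$ almost everywhere. Hence $m(t)\le\min(m(0),Kt^{-1/\alpha})$, uniformly in $n$. In the limit, $\dx v_t\le Kt^{-1/\alpha}\dx x$, and $\dx v_t\le M\dx x$ if $u_0\le M\dx x$. Since $A'$ is nondecreasing and Lipschitz, \eqref{eq:osl} follows.
\end{proof}

\section{Fluctuations}

This section proves Theorem~\ref{th:clt}, whose assumptions are in force. We put $e_t=v^N_t-v_t$ and $f=A'(v)$. We test $e$ against the solution $\phi$ of the backward equation, as in the duality theory for one-sided Lipschitz coefficients \cite{Tad,BoJ}. The remainder is quadratic in $e$. It is not obviously negligible, because a shock displaced by $N^{-1/2}$ contributes $N^{-1/2}$ to $\int e^2$. We will see that $\partial_x\phi$ vanishes at the places where this can happen.

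Let $w(x)=(1+x^2)^{-1/2-\alpha/4}$. This weight is integrable and $|w'|\le Kw$. Separating the jumps smaller and larger than $1+|x|/2$ gives $\cL w\le Kw$. The semigroup $P_h$ of $L$ therefore satisfies $P_hw\le e^{Kh}w$.

\begin{lem}\label{lem:tight}
The variables $\sqrt N\operatorname*{ess\,sup}_{t\le T}\int|e_t|\,w\,\dx x$ are tight.
\end{lem}

\begin{proof}
For $u$ of bounded variation with $|u|\le2$, consider Brenier's transport-collapse operator \cite{Br}:
\[
\cT u(x)=-2+\int_{-2}^2\one_{\xi<u(x-hA'(\xi))}\,\dx\xi
=u(-\infty)+\int_0^1\!\!\int\one_{y+hA'(u(y-)+\vartheta\Delta u(y))\le x}\,\dx u(y)\,\dx\vartheta.
\]
The two expressions agree almost everywhere. To see this, apply the chain rule to $y\mapsto\int_{-2}^{u(y)}\chi(y+hA'(\xi))\,\dx\xi$, with $\chi\in C_c^1$. The first and the second expression give respectively
\begin{equation}\label{eq:TC}
\int|\cT u-\cT\tilde u|\,w\le e^{Kh}\int|u-\tilde u|\,w,\qquad\int|\cT(u+k)-k-\cT u|\le Kh|k|\,|\dx u|(\R).
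\end{equation}

Define $\bar v_0=v_0$ and $\bar v_{n+1}=P_h\cT\bar v_n$. These functions are continuous for $n\ge1$. They are the signed distribution functions, at the times $nh$, of a process $\bar X$ driven by $L$. Its drift is $A'(v_0(X_0-)+\vartheta\Delta v_0(X_0))$ on the first step, with $\vartheta$ uniform on $[0,1]$, and $b[\bar v_n](\bar X_{nh})$ on the later steps. By Lemma~\ref{lem:closed}, Proposition~\ref{prop:lax} and Theorem~\ref{th:sel}, $\bar v_{\lfloor t/h\rfloor}\to v_t$ in $L^1(w\,\dx x)$ as $h\to0$.

Let $U_n$ be the function $v^N_{nh}$ of the Euler scheme \eqref{eq:euler}. As is usual for stochastic conservation laws \cite{CDK}, we smooth the absolute value. Set
\[
\kappa=N^{-1/2},\qquad\eta(z)=\frac1{2\kappa}\int_{-\kappa}^\kappa|z-k|\,\dx k,\qquad H_n=\int\eta(U_n-\bar v_n)\,w\,\dx x.
\]
Then $|z|\le\eta(z)\le|z|+\kappa$, $|\eta'|\le1$, $0\le\eta''\le1/\kappa$, and $\E H_0\le K\kappa$. Averaging \eqref{eq:TC} over $k$ gives
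\[
\int\eta(\cT U_n-\cT\bar v_n)\,w\le e^{Kh}H_n+Kh\kappa.
\]
Let $Y_i$ be the positions after adding the drift of step $n$, and let $\tilde U_n$ be their signed distribution function. By the second expression of $\cT$, $\int|\tilde U_n-\cT U_n|$ is at most $Kh$. For $n\ge1$ it is at most $Kh/N$, since the positions at time $nh$ are distinct.

Given the past, $U_{n+1}(x)$ has mean $P_h\tilde U_n(x)$. Its conditional variance is at most $N^{-2}$ times the expected number of particles that the noise carries across $x$ from $Y_i$. The integral of this variance against $w$ is thus at most $KN^{-1}\E(|L_h|\wedge1)\le Kh/N$, because $\alpha<1$. Taylor's formula, Jensen's inequality and $P_hw\le e^{Kh}w$ now give
\[
\E(H_{n+1}\mid\mathcal F_{nh})\le e^{Kh}H_n+Kh\Big(\kappa+\frac1{N\kappa}\Big)\quad(n\ge1),\qquad\E H_1\le K(\kappa+h).
\]
So $e^{-Knh}H_n+2K\kappa(T-nh)$ is a nonnegative supermartingale for $1\le n\le T/h$, and
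\[
\PP\Big(\max_{1\le n\le T/h}H_n>R\kappa\Big)\le K(1+h/\kappa)/R.
\]
Let $h\to0$ along the subsequence that defines the particle system, in the almost sure representation of the proof of Theorem~\ref{th:part}. Lemma~\ref{lem:closed} and Fatou's lemma give $\PP(\operatorname*{ess\,sup}_t\int|e_t|w>R\kappa)\le K/R$.
\end{proof}

Let $\phi^\eps$ be defined like $\phi$, but with the drift $f^\eps=f*\theta_\eps$. It solves
\begin{equation}\label{eq:back}
\partial_t\phi^\eps+f^\eps\partial_x\phi^\eps+\cL\phi^\eps=0,\qquad\phi^\eps_T=\varphi.
\end{equation}
The flows are uniformly Lipschitz, and they send $x$ into the support of $\varphi$ only if $|x+L_T-L_t|\le K$. The decay of the stable density gives
\begin{equation}\label{eq:decay}
|\phi^\eps_t(x)|+|\partial_x\phi^\eps_t(x)|\le K(1+|x|)^{-1-\alpha}.
\end{equation}
As $\eps\to0$, $\phi^\eps\to\phi$ pointwise, $\partial_x\phi^\eps\to\partial_x\phi$ weakly, and $\phi$ inherits \eqref{eq:decay}.

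Particles of opposite signs could a priori form an atom of $\rho_t$ that is invisible in $v_t$. The next lemma excludes this.

\begin{lem}\label{lem:atoms}
For $t>0$, every atom of $\rho_t$ is a jump of $v_t$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty$ be nonnegative. Put $\chi_s=\E\chi(\Xi_{s,t}(\cdot))$ and $m(s)=\int\chi_s\,\dx x$. By \eqref{eq:markov}, $\int\chi_s\,\dx v_s=\int\chi\,\dx v_t$. Integrate the analogue of \eqref{eq:back} in $x$ and let $\eps\to0$. Since $A'$ is nondecreasing and Lipschitz, and $(\dx v_r)^+\le M\dx x$, we get
\[
m(s)-m(t)=-\int_s^t\!\!\int\chi_r\,\dx f_r\,\dx r\le K\int_s^t\!\!\int\chi_r\,(\dx v_r)^-\,\dx r\le K\int_s^t\Big(Mm(r)+\Big|\int\chi\,\dx v_t\Big|\Big)\dx r.
\]
By Gronwall's lemma, $m(s)\le K(\int\chi\,\dx x+|\int\chi\,\dx v_t|)$. Suppose that $v_t$ is continuous at $y$, and let $\chi$ decrease to $\one_{\{y\}}$. We find that $\PP(\Xi_{s,t}(x)=y)=0$ for every $s\le t$ and almost every $x$.

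Let $S$ be the first time at which $|\Delta L|>\eps$. Given $S$, the position $X_S$ has a density and is independent of the later increments of $L$. Hence $\PP(X_t=y)\le\PP(S>t)$, which tends to $0$ with $\eps$.
\end{proof}

\begin{lem}\label{lem:flat}
For almost every $t$ and every atom $x$ of $\rho_t$, the Lipschitz constant of $\phi_t$ on $[x-r,x+r]$ tends to $0$ with $r$.
\end{lem}

\begin{proof}
Fix a path $y$ of an independent copy of $X$, with drift $\beta_s=b[v_s](y_s)$ and jump variation $J$. By Fubini's theorem, it is enough to prove the assertion at $(t,y_t)$, for almost every $t$ such that $y_t$ is an atom of $\rho_t$. By Lemmas~\ref{lem:atoms} and~\ref{lem:osl}, $v_t$ has a downward jump at such a point. By strict convexity, $t$ belongs to
\[
E_c=\{s:\ f_s(y_s)+c\le\beta_s\le f_s(y_s-)-c\}
\]
for some rational $c>0$. We may assume that $t<T$ is a density point of $E_c$ and that $J'(t)=0$.

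Let $Z_s=\Xi_{t,s}(y_t\pm\delta^2)$ for $s\in[t,t+\delta]$. By \eqref{eq:osl}, the absolutely continuous part of $|Z-y|$ has derivative at most
\[
\lambda|Z_s-y_s|-c\,\one_{s\in E_c}\one_{Z_s\ne y_s}.
\]
By \eqref{eq:V}, almost surely, the total size of its jumps on $[t,t+\delta]$ is $o(\delta)$, and $|Z-y|=O(\delta)$ there. Since $|Z-y|\ge0$, it follows that
\[
\big|\{s\in[t,t+\delta]:Z_s\ne y_s\}\big|=o(\delta).
\]
For small $\delta$, the two trajectories $Z$ are therefore on $y$ at a common time. By uniqueness and monotonicity, $\Xi_{t,T}$ is almost surely constant on a neighborhood of $y_t$. The Lipschitz constant in question is at most $\|\varphi'\|_\infty e^{\lambda T}$ times the probability that $\Xi_{t,T}$ is not constant on $[y_t-r,y_t+r]$. This probability tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Let $\Phi^\eps_t(x)=\int_x^\infty\phi^\eps_t$, so that $\int\phi^\eps_tv^N_t\,\dx x=\frac1N\sum_i\gamma_i\Phi^\eps_t(X^i_t)$. Apply It\^o's formula, and use \eqref{eq:chain} and \eqref{eq:back}. This quantity is a martingale plus the time integral of $\int\partial_x\phi^\eps\,(A(v^N)-f^\eps v^N)\,\dx x$. The same identity holds for $v$, without the martingale. Subtracting and letting $\eps\to0$ gives
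\[
\int\varphi\,e_T\,\dx x=\int\phi_0\,e_0\,\dx x+M^N_T+R^N,
\]
where, $\tilde\nu^i$ being the compensated jump measure of $L^i$,
\begin{align*}
M^N_T&=\frac1N\sum_i\gamma_i\int_0^T\!\!\int\big(\Phi_t(X^i_{t-}+z)-\Phi_t(X^i_{t-})\big)\,\tilde\nu^i(\dx z,\dx t),\\
R^N&=\int_0^T\!\!\int\partial_x\phi_t\,\big(A(v^N_t)-A(v_t)-A'(v_t)e_t\big)\,\dx x\,\dx t.
\end{align*}

The first term is the centered empirical mean of the bounded independent variables $\gamma_i\Phi_0(X_0^i)$. Reveal these variables one at a time on $[-1,0]$. After multiplication by $\sqrt N$, the first two terms together form the terminal value of a martingale with jumps of size $O(N^{-1/2})$. The function $x\mapsto\int(\Phi_t(x+z)-\Phi_t(x))^2\nu(\dx z)$ is bounded and continuous. By Theorem~\ref{th:chaos}, the predictable bracket converges in probability to a deterministic continuous function, whose terminal value is the announced variance. The martingale central limit theorem \cite[Theorem~7.1.4]{EK} applies.

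It remains to show that $\sqrt NR^N\to0$ in probability. We have
\[
|R^N|\le K\Big(\operatorname*{ess\,sup}_t\int|e_t|\,w\Big)\int_0^T\zeta_N(t)\,\dx t,\qquad\zeta_N(t)=\big\|e_t\,\partial_x\phi_t/w\big\|_\infty\le K.
\]
Along subsequences, we may assume that $\mu^N\to P$ almost surely. Fix $\eps>0$ and a time $t$ as in Lemma~\ref{lem:flat}. By \eqref{eq:decay}, $|\partial_x\phi_t|/w\le\eps$ outside a compact set. By Lemma~\ref{lem:flat}, the same bound holds near each atom of $\rho_t$. Any other point has a neighborhood of arbitrarily small $\rho_t$-mass, on which $\sup|e_t|\le\eps$ for large $N$. By compactness, $\zeta_N(t)\to0$. Dominated convergence and Lemma~\ref{lem:tight} end the proof.
\end{proof}

\section{An example}

The noise enforces Lax's condition, but it does not see the values of the flux inside a shock. This is why (S) cannot simply be dropped.

\begin{prop}
Let $\alpha<1$ and $u_0=\delta_0$. Let $A$ be smooth, with $A(u)=A(1-u)$ on $[0,1]$, $A(u)=u$ on $[0,1/4]$, and $A(1/2)<0$. For small $T$, equation \eqref{eq:sde} has two solutions with different time marginals.
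\end{prop}

\begin{proof}
Let $X_t=\Xi_{0,t}(0)$ for the drift $f=\one_{x<0}-\one_{x\ge0}$. By Lemma~\ref{lem:level}, the drift of $X$ vanishes almost everywhere on $\{X=0\}$. By uniqueness in \eqref{eq:flow}, the law of $X$ is symmetric.

We claim that $X_t=0$ on the event $\{V_t-V_{s-}\le t-s\text{ for all }s\le t\}$. Suppose for instance that $X_t>0$, and let $s=\sup\{r\le t:X_r\le0\}$. Then $X_t\le V_t-V_{s-}-(t-s)\le0$, a contradiction. By time reversal and \eqref{eq:V}, this event has probability at least $1/2$ for all $t\le T$, if $T$ is small.

The distribution function $v_t$ of $X_t$ therefore jumps at $0$ from some $q_t\le1/4$ to $1-q_t$. So $b[v_t](x)$ equals $1$, $0$ and $-1$ for $x<0$, $x=0$ and $x>0$ respectively, and $X$ solves \eqref{eq:sde}.

This $v$ is not the entropy solution. Otherwise, use \eqref{eq:entropy} with test functions $g(t)\chi(nx)$, where $\chi(0)=1$, and let $n\to\infty$. The nonlocal terms are $O(n^{\alpha-1})$, and we obtain, for almost every $t$,
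\[
0\ge\psi(1-q_t)-\psi(q_t)=\int_{q_t}^{1-q_t}\eta''(k)\,(q_t-A(k))\,\dx k.
\]
This is false when $\eta''$ is nonzero and supported near $1/2$. Theorem~\ref{th:sel} provides a second solution, for which $v$ is the entropy solution.
\end{proof}

If the condition $A(1/2)<0$ is replaced by the concavity of $A$, the same process $X$ is the unique solution of \eqref{eq:sde}. It lies on the shock with probability at least $1/2$ at every time $t\le T$. The laws in Theorem~\ref{th:uniq} can thus have atoms at all times, although $L_t$ has a smooth density.

\end{document}
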